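\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{DEF}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\ad}{ad}
\title{A short proof of local rigidity of the standard nilpotent-by-cyclic actions on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $SU(n+1,1)=KAN$, $n\geq1$, be an Iwasawa decomposition, and let $\Gamma$ be generated by a lattice of $N$ and a nontrivial element of $A$ conjugating the lattice into itself.
We give a short, elementary proof of Okada's theorem that the standard actions of $\Gamma$ on $S^{2n+1}$ form a locally rigid family.
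The proof requires only that the perturbation be $C^1$-small.
\end{abstract}

\section{Introduction}
Let $\Gamma$ be a finitely generated group and $M$ a closed manifold.
By an \textit{action} we mean a homomorphism from $\Gamma$ to the group $\mathrm{Diff}(M)$ of $C^\infty$-diffeomorphisms, and conjugacy of actions always means conjugacy by an element of $\mathrm{Diff}(M)$.
The $C^r$-topology of $\mathrm{Diff}(M)$ gives the set of actions a topology, that of convergence on each element of $\Gamma$.
A family of actions is \textit{$C^r$-locally rigid} if each member has a neighborhood in which every action is conjugate to some member.

Ghys \cite{Ghys} established this property for the Fuchsian actions of a surface group on the circle.
Among solvable groups, Burslem and Wilkinson \cite{BW} treated the Baumslag--Solitar group $\langle a,b\mid aba^{-1}=b^k\rangle$ on the circle, and Asaoka \cite{Asaoka} treated its higher-dimensional analogues acting conformally on spheres.

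Okada \cite{Okada1} found the complex hyperbolic counterpart.
Let $n\geq1$.
A subgroup of $SU(n+1,1)$ is \textit{standard} if, for some Iwasawa decomposition $KAN$, it is generated by a lattice $\Lambda\subset N$ and a nontrivial $a\in A$ with $a\Lambda a^{-1}\subset\Lambda$.
Let $\rho^0$ be the action of $SU(n+1,1)$ on $\partial\mathbb{H}^{n+1}_{\CC}=S^{2n+1}$.
The \textit{standard actions} of a standard subgroup $\Gamma$ are the actions $\rho^0\circ\iota$, where $\iota$ embeds $\Gamma$ in $SU(n+1,1)$ as a standard subgroup.
We prove the following.

\begin{thm}\label{main}
For every standard subgroup $\Gamma$ of $SU(n+1,1)$, $n\geq1$, the standard actions of $\Gamma$ on $S^{2n+1}$ form a $C^1$-locally rigid family.
In particular, this family is $C^3$-locally rigid.
\end{thm}

The $C^3$ statement is the main theorem of \cite{Okada1}.
In \cite{Okada2}, Okada improved $C^3$ to $C^2$ and also covered the other rank one groups, which we do not consider.
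Both proofs pass from actions to germs, from germs to formal transformations, and from these to finite jets.
Their main difficulty is the infinitesimal deformation problem that remains.
It is solved by a computation with iterated brackets in \cite{Okada1}, and by Lie algebra cohomology, using theorems of Kostant and Casselman--Osborne, in \cite{Okada2}.

Our proof has no deformation problem to solve.
Given a perturbed action $\rho$, we put $\rho(a)$ in normal form on the complement of its repelling fixed point $q$.
There, suitable elements of $\Lambda$ are time-one maps of weighted homogeneous polynomial vector fields.
The new observation is that the field $Z$ belonging to the center of $\Lambda$ vanishes only at the origin, simply because the center moves $q$, and that this property forces the Lie algebra to be the standard one (Proposition \ref{unique}).
The fields need not be close to the standard fields, which is why $C^1$-closeness suffices.
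We use no cohomology, no Weil implicit function theorem and no Malcev extension, and no separate argument is needed to determine the eigenvalues of $\rho(a)$.
Beyond textbook facts, the only result quoted is Sternberg's normal form for a single contraction.

Several ideas are borrowed.
The fixed point argument in Lemma \ref{open} and the estimate for flat germs in Lemma \ref{flow} are adapted from \cite{Asaoka,Okada1}, as is the use of a lattice element to extend a conjugacy.
Vector fields play a similar role on the circle in \cite{BW}.
The device of bracketing with $\partial_t$, and the resulting Lemma \ref{triple}, come from the last subsection of \cite{Okada1}.
The cubic and quartic forms of Section \ref{algebra} are of the kind familiar from Freudenthal triple systems; see \cite{GKN} for the associated vector fields and \cite{DE} for the real classification.
We prove directly the few identities that we need.

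Section \ref{std} describes the standard actions, and Section \ref{normal} the normal form.
In Section \ref{global} we deduce Theorem \ref{main} from two propositions, which are proved in Sections \ref{fields} and \ref{algebra}.

\section{The standard actions}\label{std}
\subsection{The action of $AN$ on the sphere}
We realize $M=S^{2n+1}$ as the set of null lines of the Hermitian form $2\,\mathrm{Re}(z_0\bar z_{n+1})+\sum_{j=1}^n|z_j|^2$.
All Iwasawa decompositions are conjugate, so we may take $A$ and $N$ to consist of the matrices
\[
a_k=\begin{pmatrix}k&0&0\\0&I_n&0\\0&0&k^{-1}\end{pmatrix},\qquad
\nu(\xi,\tau)=\begin{pmatrix}1&-\bar\xi^T&-|\xi|^2/2-i\tau\\0&I_n&\xi\\0&0&1\end{pmatrix},
\]
where $k>0$, $\xi\in\CC^n$ and $\tau\in\R$. They satisfy
\[
\nu(\xi,\tau)\nu(\xi',\tau')=\nu(\xi+\xi',\tau+\tau'+\mathrm{Im}\,\bar\xi^T\xi'),\quad
a_k\nu(\xi,\tau)a_k^{-1}=\nu(k\xi,k^2\tau).
\]
The variables $\xi$ and $\tau$ give a grading $\n=\n_1\oplus\n_2$ of the Lie algebra of $N$.

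The group $A$ fixes $p^0=[1,0,\dots,0]$ and $q^0=[0,\dots,0,1]$.
The group $N$ fixes $p^0$ and is simply transitive on $M\setminus\{p^0\}$.
Write $V=\R^{2n}=\CC^n$ and use the chart $[1,x,-|x|^2/2+it]\mapsto(x,t)\in V\times\R$ on $M\setminus\{q^0\}$. Then
\begin{equation}\label{linear}
\rho^0(a_k)(x,t)=(k^{-1}x,k^{-2}t),\qquad
d\rho^0(\nu(\xi,\tau))_{0}(x,t)=(x+it\xi,t).
\end{equation}
Exchanging $z_0$ and $z_{n+1}$ gives a chart at $q^0$ in which $\rho^0(a_k)^{-1}$ is given by the first formula.

\subsection{Homogeneous elements of a standard subgroup}
Let $\Gamma=\langle a,\Lambda\rangle\subset AN$ be standard.
The intersection of $\Lambda$ with the center of $N$ is infinite cyclic, and the projection of $\Lambda$ to $\CC^n$ is a lattice \cite[Chapter II]{Raghunathan}.
It follows that $a=a_k$ for an integer $k\geq2$.
Let $c$ generate the cyclic group, and choose $\lambda_i=\nu(\xi_i,\tau_i)\in\Lambda$ so that $\xi_1,\dots,\xi_{2n}$ is a basis of the projected lattice. Put
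\[
b_i=\lambda_i^{k^2}a\lambda_i^{-1}a^{-1}=\nu((k^2-k)\xi_i,0)\in\Lambda,\qquad
\Sigma=\{b_1,\dots,b_{2n},c\}.
\]
The logarithms of the elements of $\Sigma$ form a basis of $\n$, and $\lambda^{k^2-k}\in\langle\Sigma\rangle$ for every $\lambda\in\Lambda$.
Assign the degree $e=1$ to each $b_i$ and $e=2$ to $c$. For $\gamma\in\Sigma$ of degree $e$,
\begin{equation}\label{BS}
a\gamma a^{-1}=\gamma^m,\qquad m=k^e.
\end{equation}
Write $\gamma^s=\exp(s\log\gamma)$.
Since $\gamma^{1/m^j}=a^{-j}\gamma a^j$, we have $\gamma^s\in\Gamma$ for all $s\in\ZZ[1/k]$.

Any standard action becomes the restriction of $\rho^0$ to such a group once we identify $\Gamma$ with its embedded image and conjugate in $SU(n+1,1)$.
So we fix $\Gamma$ as above and study the actions near $\rho^0|_\Gamma$, which we again denote by $\rho^0$.

\section{Normal form of a contraction}\label{normal}
Give the coordinates $y=(x,t)$ of $\R^{2n+1}=V\times\R$ the weights $w_1=\dots=w_{2n}=1$ and $w_{2n+1}=2$.
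Let $\p^{(r)}$ be the span of the vector fields $y^\alpha\partial_i$ with $\sum_j\alpha_jw_j-w_i=r$. We put
\[
T=\partial_t\in\p^{(-2)},\qquad E=x\cdot\partial_x+2t\partial_t\in\p^{(0)}.
\]
Then $[\p^{(r)},\p^{(s)}]\subset\p^{(r+s)}$, and $[E,X]=rX$ for $X\in\p^{(r)}$.

The following theorem is classical.
In this formulation it is the case of a one-point base in \cite[Theorem 4.3(1$'$), Corollary 4.4]{Kalinin}.

\begin{thm}[Sternberg \cite{Sternberg}]\label{Sternberg}
Let $f$ be the germ of a $C^\infty$-diffeomorphism of $(\R^d,0)$ such that the eigenvalues $\mu_1,\dots,\mu_d$ of $df_0$ have modulus less than $1$.
Choose linear coordinates whose $i$-th axis lies in the spectral subspace of $df_0$ for the eigenvalues of modulus $|\mu_i|$.
Then a $C^\infty$ germ tangent to the identity conjugates $f$ to a polynomial map whose $i$-th component contains only monomials $y^\alpha$ with $|\mu^\alpha|=|\mu_i|$.
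\end{thm}

\begin{lem}\label{weights}
Let $f$ be a germ of a $C^\infty$-diffeomorphism of $(\R^{2n+1},0)$ such that the eigenvalues of $df_0$ satisfy
\begin{equation}\label{pinch}
\bigl|\,w_i+\log_k|\mu_i|\,\bigr|<w_i/10\qquad(1\leq i\leq 2n+1).
\end{equation}
Then $f$ is conjugate to a map $F(x,t)=(Lx,\mu_{2n+1}t+Q(x))$ with $L$ linear and $Q$ quadratic.
If a formal vector field $X$ satisfies $F_*X=k^eX$ with $e\in\{1,2\}$, then $X\in\p^{(e)}$.
\end{lem}
\begin{proof}
Let $r=\sum_j\alpha_jw_j-w_i$.
By (\ref{pinch}), $\log_k|\mu_i/\mu^\alpha|$ differs from $r$ by at most $(r+4)/10$.
If $e\in\{0,1,2\}$ and $r\neq e$, then $r+4\leq7|r-e|$.
Hence $|\mu_i/\mu^\alpha|=k^e$ implies $r=e$.
The case $e=0$ and Theorem \ref{Sternberg} give the form of $F$.

The operator $F_*$ preserves each $\p^{(r)}$ and its filtration by the order of vanishing at $0$.
On the successive quotients it acts as $(dF_0)_*$.
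Triangularizing $L$ over $\CC$, we see that its eigenvalues on $\p^{(r)}$ are the numbers $\mu_i/\mu^\alpha$ just considered.
Thus the component of $X$ in $\p^{(r)}$ is zero unless $r=e$.
\end{proof}

\section{Local rigidity of the actions on the sphere}\label{global}
The vector fields produced by a perturbed action will have the following properties.

\begin{DEF}
A pair $(W,Z)$, consisting of a $2n$-dimensional subspace $W\subset\p^{(1)}$ and a field $Z\in\p^{(2)}$, is \textup{admissible} if
\begin{itemize}
\item $[W,Z]=0$,
\item every nonzero $X\in W$ has nonzero linear part at the origin, and
\item $Z$ vanishes only at the origin.
\end{itemize}
\end{DEF}

\begin{prop}\label{exist}
Let $\rho$ be an action of $\Gamma$ sufficiently $C^1$-close to $\rho^0$.
There are a fixed point $q$ of $\rho(a)$, a smooth identification of $M\setminus\{q\}$ with $\R^{2n+1}$, and vector fields $X_\gamma$ $(\gamma\in\Sigma)$ on $\R^{2n+1}$, with local flows $\varphi_\gamma^s$, such that:
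\begin{enumerate}
\item $\rho(\gamma^s)(y)=\varphi^s_\gamma(y)$ whenever $s\in\ZZ[1/k]$ and the right side is defined;
\item the linear map $\rho_*$ on $\n$ given by $\rho_*(\log\gamma)=X_\gamma$ is an anti-homomorphism of Lie algebras;
\item the pair $(\rho_*\n_1,X_c)$ is admissible.
\end{enumerate}
\end{prop}

\begin{prop}\label{unique}
If $(W,Z)$ and $(W',Z')$ are admissible, then some diffeomorphism of $\R^{2n+1}$ carries $W$ onto $W'$ and $\R Z$ onto $\R Z'$.
\end{prop}

We first show that these two propositions imply the theorem.

\begin{proof}[Proof of Theorem \ref{main} from Propositions \ref{exist} and \ref{unique}]
Apply Proposition \ref{exist} to both $\rho$ and $\rho^0$.
By (iii), the maps $\rho_*$ and $\rho^0_*$ are injective.
By (i), $\rho^0_*$ is the usual infinitesimal action of $\n$.
Its only common zero is $p^0$, so the point removed for $\rho^0$ is $q^0$.
Proposition \ref{unique} gives a diffeomorphism $h:M\setminus\{q^0\}\to M\setminus\{q\}$ with $h_*\rho^0_*\n_e=\rho_*\n_e$ for $e=1,2$.
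Then $(h_*\rho^0_*)^{-1}\rho_*$ is a graded automorphism of $\n$.
It defines an automorphism $\iota$ of $AN$ which is the identity on $A$.
The group $\iota(\Gamma)=\langle a,\iota(\Lambda)\rangle$ is standard, so the action $\sigma=\rho^0\circ\iota$ of $AN$ restricts to a standard action of $\Gamma$.

Extend $h$ to a homeomorphism of $M$ by $h(q^0)=q$.
By construction, $h$ carries the generator of the flow $\sigma(\gamma^s)$ to $X_\gamma$. Hence (i) gives
\begin{equation}\label{conj}
h\circ\sigma(\gamma^s)=\rho(\gamma^s)\circ h\qquad(\gamma\in\Sigma,\ s\in\ZZ[1/k])
\end{equation}
off the flow line through $q^0$, and therefore everywhere by continuity.
In particular $h=\rho(c)^{-1}\circ h\circ\sigma(c)$.
Since $\sigma(c)q^0\neq q^0$, this shows that $h$ is a local diffeomorphism at $q^0$ too.
So $h\in\mathrm{Diff}(M)$, and after conjugating $\rho$ we may assume that $h$ is the identity and $q=q^0$.

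Now $\rho=\sigma$ on the group $\Delta$ generated by the elements $\gamma^s$ in (\ref{conj}).
This group is dense in $N$.
It is normalized by $a$, and also by each $\lambda\in\Lambda$, because $[\lambda,\gamma^s]=[\lambda,\gamma]^s$ and $[\lambda,\gamma]\in\langle c\rangle$.
For any $g\in\Gamma$, the diffeomorphism $u_g=\sigma(g)^{-1}\rho(g)$ therefore commutes with $\sigma(\Delta)$, and so with $\sigma(N)$.
Thus it fixes $p^0$ and acts on the orbit $M\setminus\{p^0\}\cong N$ as a right translation.

The translation $u_a$ fixes $q^0$, so it is trivial.
For $\lambda\in\Lambda$ and $l=k^2-k$ we have $\lambda^l\in\Delta$, whence $u_\lambda^l=\sigma(\lambda)^{-l}\rho(\lambda)^l=\mathrm{id}$.
As $N$ is torsion-free, $u_\lambda$ is trivial as well.
Thus $\rho=\sigma$ on $\Gamma$.
\end{proof}

\section{Vector fields of a perturbed action}\label{fields}
This section proves Proposition \ref{exist}. Throughout, $f=\rho(a)$.

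\subsection{Persistence of the fixed points}
Closeness to $\rho^0$ is used only in the next lemma.

\begin{lem}\label{open}
If $\rho$ is sufficiently $C^1$-close to $\rho^0$, then $f$ has distinct fixed points $p,q$ with the following properties.
\begin{enumerate}
\item As $j\to\infty$, $f^j\to p$ uniformly on compact subsets of $M\setminus\{q\}$, and $f^{-j}\to q$ on $M\setminus\{p\}$. Moreover $\rho(c)q\neq q$.
\item For $\gamma\in\Sigma$, the map $\rho(\gamma)$ fixes $p$ and $d\rho(\gamma)_p$ is unipotent.
\item The eigenvalues of $df_p$ satisfy $(\ref{pinch})$, and the $2n$ endomorphisms $d\rho(b_i)_p-I$ are linearly independent.
\item For some norm on $T_pM$, $\|d\rho(\gamma^ja)_p\|<1$ for all $\gamma\in\Sigma$ and $0\leq j<k^2$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Take disjoint closed coordinate balls $D^+$ and $D^-$ about $p^0$ and $q^0$.
When $\rho=\rho^0$, the map $f^{\pm1}$ contracts $D^\pm$ into its interior, and some $f^l$ maps $M\setminus\mathrm{int}\,D^-$ into $\mathrm{int}\,D^+$.
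These conditions are $C^1$-open.
They give fixed points $p\in D^+$ and $q\in D^-$, which tend to $p^0$ and $q^0$ as $\rho\to\rho^0$.
A compact set missing $q$ misses some $f^{-j}(D^-)$, so $f^{j+l}$ maps it into $D^+$.
This proves the first convergence, and the second follows from it.
Finally, $\rho(c)q\neq q$ because $\rho^0(c)q^0\neq q^0$.

(ii) Put $g=\rho(\gamma)$ and work in the chart of (\ref{linear}). By (\ref{BS}),
\[
f(g(p))-f(p)=g^m(p)-p=\sum_{j=0}^{m-1}\bigl(g^j(g(p))-g^j(p)\bigr).
\]
So $g(p)-p$ is annihilated by the average of the matrix $\sum_{j<m}d(g^j)-df$ over the segment from $p$ to $g(p)$.
As $\rho\to\rho^0$, this average tends to a triangular matrix with diagonal entries $m-k^{-1}$ and $m-k^{-2}$.
It is therefore invertible for $\rho$ near $\rho^0$, and $g(p)=p$.

By (\ref{BS}) again, the spectrum of $dg_p$ is invariant under $z\mapsto z^m$.
It lies in a small disc about $1$, where $|z^m-1|>|z-1|$ unless $z=1$.
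Hence the eigenvalue farthest from $1$ equals $1$.

(iii), (iv) These are open conditions on finitely many matrices, and they hold for $\rho^0$ by (\ref{linear}).
For (iv), use the norm $\max(|x|,\kappa|t|)$ with $\kappa$ large.
\end{proof}

By Lemma \ref{weights}, a chart $\phi$ at $p$ conjugates $f$ to a polynomial diffeomorphism $F$ of $\R^{2n+1}$, all of whose forward orbits tend to $0$.
The formula $\phi=F^{-j}\circ\phi\circ f^j$ extends $\phi$ to a diffeomorphism $M\setminus\{q\}\to\R^{2n+1}$.
We use it to identify these spaces, so that $p=0$ and $f=F$.

\subsection{Embedding into flows}
\begin{lem}\label{flow}
If $\gamma\in\Sigma$ has degree $e$, there is a field $X_\gamma\in\p^{(e)}$ with $f_*X_\gamma=k^eX_\gamma$ whose time-one map agrees with $\rho(\gamma)$ near $0$.
\end{lem}
\begin{proof}
Put $g=\rho(\gamma)$ and $m=k^e$.
Since $dg_0$ is unipotent, composition with $g$ is a unipotent automorphism of the algebra of $l$-jets of functions at $0$, for every $l$.
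The logarithms of these automorphisms are compatible derivations, so they define a formal vector field $X$ vanishing at $0$.
Taking logarithms in $fgf^{-1}=g^m$ gives $f_*X=mX$, and $X\in\p^{(e)}$ by Lemma \ref{weights}.
The time-one map $\tilde g$ of $X$ has the same Taylor series as $g$, and near $0$
\[
g=f^{-1}g^mf,\qquad\tilde g=f^{-1}\tilde g^mf.
\]

Use the norm of Lemma \ref{open}(iv), and put $\delta(y)=\|g(y)-\tilde g(y)\|$.
There are a small ball $D$ about $0$ and constants $\theta<1$ and $\kappa$ such that, for $0\leq j<m$, we have $\|g^jf(y)\|\leq\theta\|y\|$ on $D$, and $f^{-1}\tilde g^j$ is $\kappa$-Lipschitz on $g(D)\cup\tilde g(D)$.
Comparing the consecutive maps $f^{-1}\tilde g^{m-j}g^jf$, $0\leq j\leq m$, we get
\[
\delta(y)\leq\kappa\sum_{j=0}^{m-1}\delta(g^jf(y))\qquad(y\in D).
\]
Since the Taylor series agree, $\delta_l=\sup_{y\in D\setminus\{0\}}\delta(y)/\|y\|^l$ is finite for every $l$.
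The inequality gives $\delta_l\leq\kappa m\theta^l\delta_l$.
Taking $l$ large, we conclude that $g=\tilde g$ on $D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
(i) We have $\rho(\gamma)=\varphi^1_\gamma$ on a neighborhood $U$ of $0$.
Conjugating by $f^j$ gives $\rho(\gamma^{1/m^j})=\varphi_\gamma^{1/m^j}$ on $f^{-j}(U)$.
Let $s\in\ZZ[1/k]$ be positive, with $\varphi^s_\gamma(y)$ defined.
For large $j$, the number $sm^j$ is an integer and the orbit segment from $y$ to $\varphi_\gamma^s(y)$ lies in $f^{-j}(U)$.
Iterating $sm^j$ times proves (i) for $s$, and taking inverses covers negative $s$.

(ii) Let $\gamma,\gamma'\in\Sigma$ and write $\gamma\gamma'\gamma^{-1}\gamma'^{-1}=c^l$, so that $[\log\gamma,\log\gamma']=l\log c$ and $\gamma^s\gamma'^s\gamma^{-s}\gamma'^{-s}=c^{ls^2}$.
For fixed $y$ and small $s=k^{-j}$, (i) gives
\[
\varphi_\gamma^s\varphi_{\gamma'}^s\varphi_\gamma^{-s}\varphi_{\gamma'}^{-s}(y)=\varphi_c^{ls^2}(y).
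\]
The terms of order $s^2$ yield $-[X_\gamma,X_{\gamma'}]=lX_c$.

(iii) By (ii), $X_c$ commutes with every $X_{b_i}$.
The linear part of a field in $\p^{(1)}$ has the form $(x,t)\mapsto(tv,0)$, so its square is zero.
Hence the linear part of $X_{b_i}$ is $d\rho(b_i)_0-I$, and these are independent by Lemma \ref{open}(iii).
Finally, suppose that $X_c(y)=0$ with $y\neq0$.
As $f_*X_c=k^2X_c$, the field vanishes at all the points $f^{-j}(y)$, and $\rho(c)$ fixes them by (i).
They converge to $q$ in $M$, which contradicts $\rho(c)q\neq q$.
\end{proof}

\section{Uniqueness of admissible pairs}\label{algebra}
To prove Proposition \ref{unique}, we fix an admissible pair $(W,Z)$ and bring it to a form that depends only on $n$.

\subsection{The fields of negative degree}
On the $t$-axis, $Z$ is a constant multiple of $t^2T$.
The constant is nonzero by admissibility, and we rescale $Z$ to make it $1$.
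Then $(\ad T)^2Z=2T$, while $(\ad T)^2W\subset\p^{(-3)}=0$.

For each $v\in V$ there is a unique $X_v\in W$ with linear part $tv\cdot\partial_x$.
The field $Y_v=[T,X_v]$ has the form $v\cdot\partial_x+\eta(x,v)T$ with $\eta$ bilinear.
Replace the coordinate $t$ by $t-\eta(x,x)/2$.
This preserves $T$, $E$ and the spaces $\p^{(r)}$, and gives
\[
Y_v=v\cdot\partial_x+\omega(x,v)T,
\]
where $\omega$ is the antisymmetric part of $\eta$.

A field in $\p^{(0)}$ that commutes with $T$ has the form $R=Bx\cdot\partial_x+\beta(x)T$, with $B$ linear and $\beta$ quadratic. For such a field,
\begin{equation}\label{YR}
[Y_u,R]=Bu\cdot\partial_x+\bigl(d\beta_x(u)-\omega(Bx,u)\bigr)T.
\end{equation}

\begin{lem}\label{triple}
We have $[T,Z]=E$ and $[Y_v,Z]=X_v$.
\end{lem}
\begin{proof}
Put $H=[T,Z]$. Applying $\ad T$ once and twice to $[X_v,Z]=0$ gives
\[
[Y_v,Z]=[H,X_v],\qquad[Y_v,H]=Y_v.
\]
Also $[T,H]=2T$.
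Thus $H-E$ commutes with $T$ and with every $Y_v$, and it is zero by (\ref{YR}).
The first equation now reads $[Y_v,Z]=X_v$.
\end{proof}

Integrating $[T,Z]=E$ in $t$, we obtain
\begin{equation}\label{Z}
Z=(tx+C(x))\cdot\partial_x+(t^2+P(x))T,
\end{equation}
with a cubic map $C:V\to V$ and a quartic form $P$.
We write $C(x)=C(x,x,x)$ with $C(\cdot,\cdot,\cdot)$ symmetric and trilinear.
By Lemma \ref{triple}, the pair $(W,Z)$ is determined by $\omega$, $C$ and $P$.

\begin{lem}\label{key}
If $Y\in\p^{(-1)}$ and $[Z,[Z,Y]]=0$, then $Y=Y_u$ for some $u\in V$.
\end{lem}
\begin{proof}
Each $Y_u$ satisfies the hypothesis, by Lemma \ref{triple}.
Subtracting one of them, we may assume that $Y=\ell(x)T$ with $\ell$ linear.
Since $[Z,T]=-E$ and $[Z,E]=-2Z$, the hypothesis becomes
\[
(Z^2\ell)\,T-2(Z\ell)\,E+2\ell\,Z=0.
\]
Suppose that $\ell\neq0$.
As $Z\ell=t\ell(x)+\ell(C(x))$, there is a point where $\ell\neq0$ and $Z\ell=0$.
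At this point the tangent vector $(Z^2\ell)T+2\ell Z$ is zero.
Applying it to the function $Z\ell$ gives $3\ell\,Z^2\ell=0$.
So $Z^2\ell$ vanishes at the point, and hence so does $Z$.
This contradicts admissibility.
\end{proof}

\subsection{The quartic form}
For $v\in V$, define a linear map $B_v:V\to V$ by
\[
B_vx=2\omega(x,v)v+6C(v,v,x).
\]

\begin{lem}\label{identities}
For all $x,u,v\in V$,
\begin{gather}
2P(x)=\omega(C(x),x),\qquad dP_x(u)=2\omega(C(x),u),\label{ham}\\
dP_x(B_vx)=0,\label{inv}\\
C(C(x))=-P(x)^2x.\label{CC}
\end{gather}
\end{lem}
\begin{proof}
Consider $R_v=[Y_v,X_v]\in\p^{(0)}$.
We have $[T,R_v]=[Y_v,Y_v]=0$ and $[R_v,Z]=[X_v,X_v]=0$.
As an operator, $R_v=Y_v^2Z-2Y_vZY_v+ZY_v^2$.
Applying this to the coordinates $x$ and $t$, and using $Y_v^2x=Y_v^2t=0$, we find
\[
R_v=B_vx\cdot\partial_x+\beta_v(x)T,\qquad
\beta_v(x)=d^2P_x(v,v)-6\omega(C(x,x,v),v).
\]
Since $R_v$ commutes with $Z$, Lemma \ref{key} applies to $[Y_u,R_v]$.
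By (\ref{YR}), this field must be $Y_{B_vu}$, that is,
\[
(d\beta_v)_x(u)=\omega(B_vx,u)+\omega(x,B_vu).
\]
The left side is symmetric in $(x,u)$ and the right side is antisymmetric, so both vanish.
From $\beta_x(x)=0$ we get the first formula in (\ref{ham}).
The vanishing of the right side for $v=x$ says that $\omega(C(x,x,u),x)=\omega(C(x),u)$.
With this, differentiating the first formula gives the second.

As $\beta_v=0$, the two components of $[R_v,Z]=0$ are (\ref{inv}) and
\[
3C(x,x,B_vx)=B_vC(x).
\]
Put $v=x$, and abbreviate $y=C(x)$ and $P=P(x)$.
Since $B_xx=6y$ and $B_xy=4Px+6C(x,x,y)$, we obtain
\[
3C(x,x,y)=Px.
\]
Together with (\ref{ham}), this shows that the derivatives of $x$, $y$, $P$ along the vector field $C$ on $V$ are $y$, $Px$, $0$.
Differentiating the last equation along $C$ gives $3C(x,y,y)=-Py$.
Differentiating once more gives $C(y,y,y)=-P^2x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unique}]
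If $C(x)=0$, then $P(x)=0$ by (\ref{ham}), so $Z$ vanishes at $(x,0)$ and $x=0$.
It now follows from (\ref{CC}) that $P$ also vanishes only at $0$.
Hence $\omega$ is nondegenerate, by (\ref{ham}), and the group of linear automorphisms of $V$ preserving $P$ is compact.
Choose an inner product $\langle\cdot,\cdot\rangle$ invariant under this group, with norm $|\cdot|$.
By (\ref{inv}) the group contains every $\exp(sB_v)$, so $B_vx$ is orthogonal to $x$.

Let $x\neq0$.
The differential of $x\mapsto P(x)^2x$ has eigenvalues $P(x)^2$ and $9P(x)^2$, so $dC_x$ is invertible by (\ref{CC}).
The differential of $v\mapsto B_vx$ at $v=x$ is
\[
u\longmapsto4\,dC_x(u)+2\omega(x,u)x,
\]
and therefore has rank at least $2n-1$.
Thus the vectors $B_vx$ span $x^\perp$.
By (\ref{inv}), $P$ is constant on the unit sphere, which is connected.
After rescaling the inner product, $P(x)=\varepsilon|x|^4$ with $\varepsilon=\pm1$.

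Define a linear map $J$ by $\omega(Jx,u)=2\varepsilon\langle x,u\rangle$.
By (\ref{ham}), $C(x)=|x|^2Jx$.
Taking $u=Jx$ in the definition shows that $J$ is skew-symmetric.
Equation (\ref{CC}) becomes $|Jx|^2J^2x=-|x|^2x$.
Pairing it with $x$ gives $|Jx|=|x|$, and then $J^2=-I$.
The identity $dC_x(C(x))=P(x)x$, obtained in the proof of Lemma \ref{identities}, now reads $J^2=\varepsilon I$, so $\varepsilon=-1$.

We can therefore identify $V$ linearly with $\CC^n$ so that the inner product is the Euclidean one and $J$ is multiplication by $i$. Then
\[
\omega(x,u)=2\langle ix,u\rangle,\qquad C(x)=i|x|^2x,\qquad P(x)=-|x|^4.
\]
These data depend only on $n$, and they determine $W$ and $\R Z$.
\end{proof}

\end{document}
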